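\documentclass{ws-ijmpd}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\n}[1]{\label{#1}}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\hhh}{\, ,\hspace{0.4cm}}
\newcommand{\cH}{{\cal H}}

\begin{document}

\title{CHAOS OF CHARGED PARTICLES NEAR A MAGNETIZED\\
KERR BLACK HOLE AND IN ITS NEAR-EXTREME THROAT}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We consider a charged test particle near a weakly charged Kerr black hole in a uniform magnetic field. The motion is known to be integrable in the limiting geometry of the extreme Kerr throat. We prove that, before this limit is taken, it is integrable only when the magnetic coupling vanishes. For every spin, every black hole charge and every non-zero coupling there are bound chaotic orbits, and no analytic fourth integral exists. For a nearly extreme black hole, under explicit conditions on its charge, chaotic orbits exist entirely inside the throat. The proofs use neither an expansion in the field strength nor numerical input.
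\end{abstract}

\section{Introduction}

\noindent In this paper, we determine when the motion of a charged particle near a weakly charged and magnetized Kerr black hole is integrable. The black hole has mass $M$ and rotation parameter $0\le a\le M$. It carries a test charge $Q$ and is placed in an aligned, asymptotically uniform test magnetic field $B$.\cite{Wald} This is the simplest model of a black hole in an external field, and it is widely used in astrophysics. A particle of mass $m$ and charge $q$ has conserved specific energy $E$ and angular momentum $L$. Complete integrability requires a fourth integral besides $m$, $E$ and $L$. For $qB=0$ this is the Carter constant.\cite{Carter}

\noindent Al Zahrani, Frolov and Shoom\cite{AFS} studied this model in the throat\cite{BH} of the extreme black hole. They showed that the field $B$ drops out in the throat limit, that the Killing tensor becomes reducible (see also Refs.~\refcite{Gal,Ras}), and that the motion can be solved in quadratures. They also found a polar instability, and suggested examining it for $a/M$ slightly different from 1. Later work classified the geodesics of the throat,\cite{KL,CD} constructed the throats of strongly magnetized black holes,\cite{BiHe} and considered further electromagnetic effects on particles in the throat.\cite{Hou}

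\noindent For the full spacetime there is extensive numerical evidence of chaos (see, e.g., Refs.~\refcite{NI,Kop,AFS2,Panis,Cao}). The closest analytic results known to us are the following. Igata, Koike and Ishihara\cite{IKI} showed that the Killing tensor of the Kerr metric cannot be completed to a quadratic integral when $qB\ne0$. This does not exclude other integrals. Santoprete and Cicogna\cite{SC} applied the Melnikov method to a Schwarzschild black hole with a small magnetic coupling. They assume, on the basis of numerical evaluations and general arguments, that the Melnikov integral does not vanish.

\noindent We settle the question for all values of the parameters. By a \emph{horseshoe} we mean a compact hyperbolic invariant set of the $(r,\theta)$ motion at fixed $E$ and $L$, located outside the horizon, on which a return map is conjugate to the shift on two symbols. Its orbits neither fall into the black hole nor escape, and its topological entropy is positive. For any $qB\ne0$ we prove the following.
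\begin{itemize}
\item[(I)] For all $a$ and $Q$, horseshoes exist for a non-empty open set of $(E,L)$, and there is no real-analytic fourth integral.
\item[(II)] If $aQB\ge0$, then \emph{every} circular equatorial orbit that is unstable in the radial direction and stable in the polar direction is accompanied by horseshoes at all slightly higher energies.
\item[(III)] If $QB\ge0$ and $qQ<mM$, then for all $a<M$ sufficiently close to $M$ there are horseshoes confined to the throat region $r/M-1=O\big((1-a^2/M^2)^{1/3}\big)$.
\item[(IV)] For all $a$ and $Q$, and all $(E,L)$ outside an algebraic curve, the complexified motion has no non-constant meromorphic integral even on the single level $(E,L)$.
\end{itemize}
The condition in (II) covers the uncharged black hole and the Wald charge $Q=2aMB$. Statement (III) shows that the integrability found in Ref.~\refcite{AFS} belongs to the strict limit only, since chaos occurs arbitrarily deep in the throat.

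\noindent The mechanism that produces the horseshoes is that of a loop to a saddle-center. It is due to Lerman\cite{Lerman} (see also Ref.~\refcite{MHO}), and Grotta Ragazzo\cite{GR} expressed its hypothesis as the non-vanishing of a reflection coefficient. Our main step is an exact proof that this coefficient is non-zero. It rests on a power series with non-negative coefficients. Sign-definite recursions have been used in a similar spirit for the separatrices of maps.\cite{Suris} For (IV) we use the method of Ziglin.\cite{Ziglin}

\noindent Section~2 describes the background, and Section~3 the equations of motion. In Section~4 we construct homoclinic orbits in the equatorial plane. The polar equation along them is analyzed in Section~5. Statements (I)--(III) are obtained in Section~6 and statement (IV) in Section~7. Section~8 summarizes the results. The metric has signature $(-,+,+,+)$, and we put $G=c=1$.

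\section{Weakly Charged and Magnetized Kerr Black Hole}

\subsection{Metric and electromagnetic field}

We measure lengths in units of $M$, so that $M=1$. In the Boyer--Lindquist coordinates the metric is
\be\n{metric}
g=-\frac{\Delta}{\Sigma}\left(dt-a\sin^2\theta\, d\phi\right)^2
+\frac{\sin^2\theta}{\Sigma}\left[a\,dt-(r^2+a^2)d\phi\right]^2
+\frac{\Sigma}{\Delta}dr^2+\Sigma\, d\theta^2 ,
\ee
where
\be
\Delta=r^2-2r+a^2\hhh \Sigma=r^2+a^2z^2\hhh z=\cos\theta\, .
\ee
The exterior region is $r>r_+=1+\sqrt{1-a^2}$. The test field has the potential\cite{Wald}
\be
A=\left(aB-\frac{Q}{2}\right)\partial_t+\frac{B}{2}\,\partial_\phi\, .
\ee
It enters the particle motion through the dimensionless couplings
\be
\beta=\frac{qBM}{2m}\hhh b=\frac{qQ}{4mM}\, .
\ee
Namely,
\be\n{pot}
\frac{q}{m}A=(\gamma+a\beta)\,\partial_t+\beta\,\partial_\phi\hhh \gamma=a\beta-2b\, .
\ee
The field is weak only in the sense that it does not affect the metric. We do not assume that $\beta$ or $b$ is small.

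\subsection{The throat limit}

The throat is obtained by setting $a=1$ and
\be\n{scale}
r=1+\lambda\rho\hhh t=\tau/\lambda\hhh \phi=\varphi+\tau/(2\lambda)\, ,
\ee
and letting $\lambda\to0$.\cite{BH} The part of $A$ proportional to $B$ equals $\lambda B\,\partial_\tau$, so it disappears. What remains is the integrable system of Ref.~\refcite{AFS}, which depends on $b$ alone. The same limit results if $a$ varies with $\lambda$ so that $1-a^2=o(\lambda^2)$. We shall use $1-a^2=\lambda^3$, the scaling of the innermost stable circular geodesic.\cite{BPT}

\section{Equations of Motion}

Let $u_\mu$ be the 4-velocity and $p_\mu=u_\mu+(q/m)A_\mu$. We denote
\be
E=-p_t\hhh L=p_\phi\hhh J=L-aE\, .
\ee
The motion is generated by $\cH=\frac12\Sigma\,(g^{\mu\nu}u_\mu u_\nu+1)$ on the level $\cH=0$. Its parameter is the Mino time\cite{Mino} $s$, for which the element of proper time is $\Sigma\,ds$. A dot denotes $d/ds$. From \eq{metric} and \eq{pot},
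\ba
2\cH&=&\Delta p_r^2+p_\theta^2-\frac{(Er^2-aJ)^2}{\Delta}
+\frac{(L-aE\sin^2\theta)^2}{\sin^2\theta}+(1+2\gamma E-2\beta J)\Sigma\nonumber\\
&&-\Delta(\gamma+a\beta z^2)^2+(1-z^2)(a\gamma-\beta r^2)^2\, .
\ea
Collecting powers of $z$ gives
\be\n{H}
2\cH=\Delta p_r^2-\frac{R(r)}{\Delta}+p_\theta^2
+z^2\left[\frac{L^2}{1-z^2}+a^2(\nu-E^2)-W(r)-a^2\beta^2\Delta z^2\right],
\ee
where
\ba
R&=&(Er^2-aJ)^2-\Delta K\hhh K=J^2+2\gamma^2r+\nu r^2+\beta^2r^4\, ,\n{R}\\
W&=&\beta^2r^4-4a\beta\gamma r\hhh
\nu=1+2\gamma E-2\beta J-\gamma^2-2a\beta\gamma\, .\n{W}
\ea
The vector $(r^2+a^2)\partial_t+a\partial_\phi$ is timelike and future directed in the exterior. Contracting it with $u_\mu$, we see that an equatorial orbit is future directed precisely when
\be\n{future}
Er^2-aJ-\gamma\Delta>0\, .
\ee

The constraint $\cH=0$ is quadratic in $E$. In the exterior it has two distinct real roots. The larger root, $E=h(r,\theta,p_r,p_\theta,L)$, describes future directed motion and is real-analytic. Near this branch
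\be\n{Hh}
\cH=T\,(h-E)\hhh T>0\, ,
\ee
and $T=dt/ds$ on the orbits. At fixed $L$, the function $h$ is a Hamiltonian with two degrees of freedom for the evolution in $t$. By a \emph{fourth integral} we mean a conserved function $F(r,\theta,p_r,p_\theta,L)$, defined for $r>r_+$, $0<\theta<\pi$ and all momenta, such that $dF\wedge dh\wedge dL\not\equiv0$.

If $\beta=0$, the variables in \eq{H} separate, and
\be\n{carter}
p_\theta^2+z^2\left[\frac{L^2}{1-z^2}+a^2(\nu-E^2)\right]
\ee
is an analytic fourth integral. \emph{From now on we assume $\beta\ne0$.}

The equatorial plane $z=p_\theta=0$ is invariant. The motion in it, and a small deviation $\psi=\theta-\pi/2$ from it, obey
\ba
\dot r^2&=&R(r)\, ,\n{rad}\\
\ddot\psi+\omega^2(r)\psi&=&0\hhh \omega^2(r)=L^2+a^2(\nu-E^2)-W(r)\, .\n{pol}
\ea
The function $\omega^2$ may have either sign. We shall need two properties of the polynomial $R$, both evident from \eq{R}:
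\be\n{two}
R(0)=0\hhh R=-\beta^2r^6+2\beta^2r^5+O(r^4)\quad (r\to\infty)\, .
\ee
With $r$ as the independent variable, the polar equation \eq{pol} becomes
\be\n{alg}
R\,\psi''+\frac12R'\psi'+\omega^2\psi=0\, .
\ee
Infinity is a regular singular point of \eq{alg}. Since $\omega^2=-\beta^2r^4+O(r)$, the substitution $\psi\sim r^\sigma$ gives $\sigma(\sigma-1)+3\sigma+1=(\sigma+1)^2=0$. Thus, for all values of the parameters there is a basis of solutions
\be\n{inf}
\psi_1=r^{-1}+O(r^{-2})\hhh \psi_2=\psi_1\ln r+O(r^{-2})\, ,
\ee
where the remainders are convergent series in $1/r$. In particular, every solution of \eq{alg} tends to zero as $r\to+\infty$.

\section{Radial Motion}

\subsection{Homoclinic orbits}

Consider a future directed circular equatorial orbit of radius $r_0>r_+$, so that $R(r_0)=R'(r_0)=0$. We call it a \emph{saddle-center orbit} if
\be\n{sc}
\Lambda^2:=\frac12R''(r_0)>0\hhh k^2:=\omega^2(r_0)>0\, ,
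\ee
and we take $\Lambda,k>0$. These inequalities are the precise meaning of radial instability and polar stability in (II).

Put $x=r-r_0$. By \eq{two} we have $R=x^2S(x)$, with
\be\n{S}
S=S_q(x)-\beta^2(6r_0-2)x^3-\beta^2x^4\, ,
\ee
where $S_q$ is a polynomial of degree at most two and $S_q(0)=\Lambda^2$. The equality $R(0)=0$ means that $S(-r_0)=0$. Since $r_0>1$, it gives
\be
S_q(-r_0)=-\beta^2r_0^3\,(5r_0-2)<0\, .
\ee
Hence $S_q$ changes sign between $-r_0$ and $0$, and it has a real factorization
\be
S_q=\Lambda^2(1+cx)(1+\tilde cx)\hhh c>1/r_0>\tilde c\, .
\ee
We introduce the variable
\be\n{zeta}
\zeta=\frac{x}{1+cx}\hhh x=\frac{\zeta}{1-c\zeta}\, .
\ee
It maps $r_0\le r<\infty$ onto $0\le\zeta<1/c$. The radial equation \eq{rad} takes the form $\dot\zeta^2=\zeta^2G(\zeta)$, where
\be\n{G}
G=(1-c\zeta)^2S=\Lambda^2\left[1-(c-\tilde c)\zeta\right]
-\frac{\beta^2(6r_0-2)\zeta^3}{1-c\zeta}-\frac{\beta^2\zeta^4}{(1-c\zeta)^2}\, .
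\ee
The purpose of this substitution is the sign property
\be\n{gj}
G=\Lambda^2-\sum_{j\ge1}g_j\zeta^j\hhh g_j\ge0\qquad(|\zeta|<1/c)\, .
\ee
On $[0,1/c)$ the function $G$ has negative derivative and decreases from $\Lambda^2$ to $-\infty$. It therefore has exactly one zero $\zeta_1$ there, and this zero is simple.

Thus, every saddle-center orbit has a homoclinic orbit $\Gamma$. The particle leaves $r_0$ at $s=-\infty$, reaches the turning point $\zeta_1$ at $s=0$, and returns to $r_0$ at $s=+\infty$. The function $r(s)$ is even. We now construct two families of saddle-center orbits.

\subsection{Orbits of high energy}

Fix any $0\le a\le1$, $b$ and $\beta$, and put $J=\ell E$. The ratio $R/E^2$ is a polynomial in $r$, $\ell$ and $1/E$. At $1/E=0$ it equals
\be\n{Rinf}
R_\infty=r^4-(\ell^2+2a\ell)r^2+2\ell^2r\, .
\ee
Let $r_p\in[3,4]$ be the radius of the retrograde photon orbit, defined by $r_p^{3/2}-3r_p^{1/2}=2a$. For $\ell=\ell_p:=-r_p^{3/2}$ one has
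\be
\ell_p^2+2a\ell_p=3r_p^2\hhh R_\infty=r(r-r_p)^2(r+2r_p)\, .
\ee
At the point $(r_p,\ell_p)$,
\be
\partial_r^2R_\infty=6r_p^2>0\hhh
\partial_\ell R_\infty=2r_p^2\left[r_p^{1/2}(r_p-2)-a\right]>0\, .
\ee
By the implicit function theorem, the equations $R=R'=0$ have a solution $(r_0,\ell)$ for all large $E$, and it tends to $(r_p,\ell_p)$ as $E\to\infty$. Since $\nu=O(E)$ and $L=(\ell+a)E$, this solution satisfies
\be\n{high}
\frac{S_q(x)}{E^2}\to(x+r_p)(x+3r_p)\hhh \frac{k^2}{E^2}\to3r_p^2\, ,
\ee
where the first limit holds coefficient by coefficient. Condition \eq{future} is satisfied because $r_p^2-a\ell_p>0$. Thus, saddle-center orbits exist at all sufficiently high energies.

\subsection{Orbits in the throat}

Now fix $b$ and $\beta$ such that
\be\n{cond}
b\beta\ge0\hhh b<1/4\, ,
\ee
that is, $QB\ge0$ and $qQ<mM$. Let $E_*$ be the unique positive root of
\be\n{chi}
\chi(E):=4E^2-1-(E-2b)^2\, .
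\ee
One has $\chi'(E_*)>0$. We set
\be
a^2=1-\lambda^3\hhh r=1+\lambda\rho\hhh E=E_*+\lambda\epsilon_1\hhh aJ=E-\lambda^2\epsilon_2\, .
\ee
Then $\Delta=\lambda^2(\rho^2-\lambda)$ and $Er^2-aJ=2\lambda E\rho+\lambda^2(E\rho^2+\epsilon_2)$. From \eq{R} and \eq{W},
\be
K(1)=1+(E-2b)^2+O(\lambda^2)\hhh K'(1)=6E_*^2+8b(\beta-b)+O(\lambda)\, .
\ee
Substituting these expressions into $R$, we find
\be\n{cubic}
\frac{R}{\lambda^3}=4E_*^2+4E_*\epsilon_2\,\rho+\chi'(E_*)\epsilon_1\,\rho^2-C\rho^3+O(\lambda)\, ,
\ee
where $C=2E_*^2+8b(\beta-b)$. The left-hand side of \eq{cubic} is analytic in $(\lambda,\rho,\epsilon_1,\epsilon_2)$, including at $\lambda=0$. In the same way,
\be\n{kthroat}
\omega^2=3E_*^2-4bE_*-4b^2+1+O(\lambda)=2-8bE_*+O(\lambda)\, .
\ee

Both $C$ and $2-8bE_*$ are positive. Indeed, $\chi(2|b|)$ equals $-1$ for $b\le0$ and $16b^2-1<0$ for $0<b<1/4$. Hence $E_*>2|b|$, and $C>0$ follows from $b\beta\ge0$. The second quantity is obviously positive for $b\le0$. For $0<b<1/4$ we have $\chi(1)>0$, so that $E_*<1$ and $8bE_*<2$.

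Define
\be\n{rho0}
\rho_0=\left(2E_*^2/C\right)^{1/3}\, .
\ee
For $\epsilon_1=4C\rho_0/\chi'(E_*)$ and $\epsilon_2=-5C\rho_0^2/(4E_*)$, the cubic in \eq{cubic} equals
\be
C(\rho-\rho_0)^2(2\rho_0-\rho)\, .
\ee
The Jacobian of the value and the slope of the cubic at $\rho_0$ with respect to $(\epsilon_2,\epsilon_1)$ is $4E_*\chi'(E_*)\rho_0^2\ne0$. For all small $\lambda>0$ we can therefore adjust $\epsilon_1$ and $\epsilon_2$ by $O(\lambda)$ so that $R$ has an exact double zero at $\rho=\rho_0$.

This zero lies outside the horizon $\rho=\lambda^{1/2}$, and the inequalities \eq{sc} hold there. The left-hand side of \eq{future} is $2\lambda E_*\rho_0+O(\lambda^2)>0$. Thus, we obtain a saddle-center orbit whose homoclinic orbit occupies the interval
\be\n{range}
\rho_0<\rho\le2\rho_0+O(\lambda)\, .
\ee

\section{Polar Equation along a Homoclinic Orbit}

\subsection{The scattering problem}

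Along $\Gamma$, equation \eq{pol} is a Schr\"odinger equation,
\be\n{schr}
\ddot\psi+(k^2-V)\psi=0\hhh V=W(r(s))-W(r_0)\, .
\ee
The potential is even in $s$ and decays exponentially as $|s|\to\infty$. Explicitly,
\be\n{V}
V=\left[4\beta^2(r_0^3-a^2)+8ab\beta\right]x+\beta^2\left(6r_0^2x^2+4r_0x^3+x^4\right).
\ee
Let $f$ be the solution with the asymptotics
\be\n{jost}
f\simeq e^{iks}\quad(s\to-\infty)\hhh
f\simeq\alpha_+e^{iks}+\alpha_-e^{-iks}\quad(s\to+\infty)\, .
\ee
Conservation of the Wronskian gives $|\alpha_+|^2-|\alpha_-|^2=1$. We say that $\Gamma$ is \emph{reflecting} if $\alpha_-\ne0$.

We test this property by means of the function
\be
y=|f|^2\, .
\ee
Suppose that $\alpha_-=0$. The solutions $f(-s)$ and $\alpha_+\bar f(s)$ then have the same asymptotics at $-\infty$, so they coincide, and $|\alpha_+|=1$. Thus, \emph{if $\Gamma$ is not reflecting, then $y$ is an even function of $s$}.

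\subsection{A positive series}

Assume that the coefficient of $x$ in \eq{V} is non-negative,
\be\n{sign}
\beta^2(r_0^3-a^2)+2ab\beta\ge0\, .
\ee
Since $r_0>1\ge a$, this is true for every orbit when $aQB\ge0$. By \eq{zeta} and \eq{V},
\be\n{vj}
V=\sum_{j\ge1}v_j\zeta^j\hhh v_j\ge0\qquad(|\zeta|<1/c)\, .
\ee

On the half $s<0$ of $\Gamma$ we use $\zeta$ as the independent variable. The point $\zeta=0$ is then a regular singular point of \eq{schr}, with exponents $\pm ik/\Lambda$. As $s\to-\infty$ we have $\zeta\sim{\rm const}\cdot e^{\Lambda s}$. Therefore, up to a constant phase, $f$ is $\zeta^{ik/\Lambda}$ times a convergent power series that starts with 1. It follows that near $\zeta=0$
\be\n{series}
y=\sum_{n\ge0}y_n\zeta^n\hhh y_0=1\, .
\ee

Products of solutions of \eq{schr} span the solution space of
\be
\frac{d^3y}{ds^3}+4(k^2-V)\dot y-2\dot Vy=0\, .
\ee
With $Z=\zeta^2G$ and $d/ds=\sqrt Z\,d/d\zeta$, this equation reads
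\be\n{third}
Zy_{\zeta\zeta\zeta}+\frac32Z_\zeta y_{\zeta\zeta}+\frac12Z_{\zeta\zeta}y_\zeta+4k^2y_\zeta
=4Vy_\zeta+2V_\zeta y\, .
\ee
Take $y=\zeta^l$. For $Z=\zeta^{j+2}$ the first three terms on the left add up to $l(l+j/2)(l+j)\zeta^{l+j-1}$. For $V=\zeta^j$ the right-hand side is $4(l+j/2)\zeta^{l+j-1}$. Comparing the coefficients of $\zeta^{n-1}$ in \eq{third}, we obtain
\be\n{rec}
n\,(\Lambda^2n^2+4k^2)\,y_n=\sum_{j=1}^{n}\left(n-\frac j2\right)
\left[\,n(n-j)\,g_j+4v_j\,\right]y_{n-j}\, .
\ee
In view of \eq{gj} and \eq{vj}, induction gives
\be\n{positive}
y_n\ge0\quad\mbox{for all }n\, .
\ee

Suppose now that $\Gamma$ is not reflecting. Then $y$ is an analytic function of $s^2$ near $s=0$. The difference $\zeta_1-\zeta$ is also analytic in $s^2$. It has a simple zero in this variable, because $\zeta_1$ is a simple zero of $G$. Hence $y$ is an analytic function of $\zeta$ at $\zeta_1$. Equation \eq{third} has no singular point in $(0,1/c)$ other than $\zeta_1$. Consequently, $y$ continues analytically, as a solution of \eq{third}, along the whole interval $[0,1/c)$.

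Pringsheim's theorem\cite{Titch} states that a power series with non-negative coefficients and finite radius of convergence $\varrho$ is singular at the point $\zeta=\varrho$. The series \eq{series} must therefore converge to $y$ on all of $[0,1/c)$. By \eq{positive},
\be\n{lower}
y\ge1\quad\mbox{for all }r\ge r_0\, .
\ee
On the other hand, beyond the turning point $y$ is a linear combination of $\psi_1^2$, $\psi_1\psi_2$ and $\psi_2^2$. By \eq{inf} it tends to zero as $r\to\infty$. This contradicts \eq{lower}.

Thus, \emph{the homoclinic orbit of every saddle-center orbit satisfying \eq{sign} is reflecting}.

\subsection{Arbitrary charge}

When $aQB<0$, condition \eq{sign} may fail. For the family of Section~4.2 we give a direct estimate that does not use it. In this subsection $a$, $b$ and $\beta$ are fixed and $E\to\infty$. The symbol $\asymp$ means that the ratio of the two sides lies between positive constants independent of $E$ and $x$.

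By \eq{S} and \eq{high}, we have $k\asymp E$ and
\be\n{speed}
|\dot x|=x\sqrt S\asymp E\,x(1+x)\qquad\mbox{for }0<x\le E^{4/5}\, .
\ee
In particular, the turning point lies beyond $x=E^{4/5}$. Let $s_1<s_2<0$ be the moments at which $x=E^{3/5}$ and $x=E^{4/5}$. From \eq{speed} and the bound $|V|\le{\rm const}\cdot x(1+x)^3$ we get
\be\n{est}
\frac1k\int_{-\infty}^{s_1}|V|\,ds=O(E^{-1/5})\hhh
s_2-s_1=O(E^{-8/5})\hhh
\int_{s_1}^{s_2}x^4ds\asymp E^{7/5}.
\ee
The solution $f$ obeys
\be
f(s)=e^{iks}+\frac1k\int_{-\infty}^{s}\sin k(s-s')\,V(s')f(s')\,ds'\, .
\ee
The Gronwall inequality and the first estimate in \eq{est} show that $f-e^{iks}$ and $\dot f/k-ie^{iks}$ are $o(1)$ uniformly for $s\le s_1$. Hence
\be\n{init}
y(s_1)=1+o(1)\hhh \dot y(s_1)=o(E)\, .
\ee

For $s_1\le s\le0$ we have $x^4\ge E^{12/5}$, so that $V-k^2\ge\beta^2x^4/2$ for large $E$. On this interval
\be\n{convex}
\ddot y=2|\dot f|^2+2(V-k^2)\,y\ge\beta^2x^4y\ge0\, .
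\ee
Convexity, \eq{init} and the second estimate in \eq{est} give $y\ge1/2$ on $[s_1,s_2]$. Integrating \eq{convex} and using the third estimate, we obtain
\be
\dot y(0)\ge\dot y(s_1)+\frac{\beta^2}{2}\int_{s_1}^{s_2}x^4ds>0
\ee
for large $E$. The function $y$ is then not even.

Thus, \emph{for all $a$ and $b$, the homoclinic orbits of Section~4.2 are reflecting at all sufficiently high energies}.

\section{Chaotic Motion}

\subsection{From reflection to a horseshoe}

We now pass to the nonlinear problem. The argument is that of Refs.~\refcite{Lerman,GR}. We include it because the energy has to be varied at fixed $q/m$. This requires the Hamiltonian $h$, since the non-zero levels of $\cH$ are not physical.

Fix $L$. A saddle-center orbit is an equilibrium $O$ of $h$, and we put $E_0=h(O)$. By \eq{H} and \eq{Hh}, the quadratic part of $h$ at $O$ is
\be\n{quad}
\frac{1}{2T_0}\left[\Delta(r_0)p_r^2-\frac{\Lambda^2x^2}{\Delta(r_0)}+p_\theta^2+k^2\psi^2\right]
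\hhh T_0=T(O)\, .
\ee
The eigenvalues at $O$ are $\pm\Lambda/T_0$ and $\pm ik/T_0$. For an analytic Hamiltonian with two degrees of freedom and such an equilibrium, the theorem of Moser and R\"ussmann\cite{Moser58,Russ} provides real-analytic canonical coordinates $(\xi,\eta;X,Y)$ near $O$ in which
\be\n{nf}
h=E_0+N(\xi\eta,I)\hhh I=\frac{X^2+Y^2}{2}\hhh N=\frac{\Lambda\,\xi\eta+kI}{T_0}+\dots\, .
\ee

For small $E-E_0>0$, the equation $N(0,I_E)=E-E_0$ has a positive solution $I_E\simeq T_0(E-E_0)/k$. The circle $\xi=\eta=0$, $I=I_E$ is a hyperbolic periodic orbit in the level $h=E$. Its local unstable manifold is $\{\eta=0,\,I=I_E\}$, and its local stable manifold is $\{\xi=0,\,I=I_E\}$.

The orbit $\Gamma$ leaves $O$ along the $\xi$-axis and returns along the $\eta$-axis. Take sections $\xi={\rm const}$ and $\eta={\rm const}$ through points of these two branches. In each nearby energy level, $w=(X,Y)$ are coordinates on both sections, and the symplectic form reduces to $dX\wedge dY$. The flow along $\Gamma$ defines an area-preserving map from the first section to the second. It is analytic in $(w,E)$ and has the form
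\be\n{map}
w\mapsto Dw+O\left(|w|^2+|E-E_0|\right)\hhh \det D=1\, .
\ee

Let us show that $D$ is not orthogonal when $\Gamma$ is reflecting. A real solution $\psi$ of \eq{schr} defines a bounded solution
\be
(\delta r,\delta p_r,\delta\theta,\delta p_\theta)=(0,0,\psi,\dot\psi)
\ee
of the equations linearized about $\Gamma$. It is tangent to the energy level. By \eq{nf}, the length $|\delta w|$ is constant on each of the two local branches of $\Gamma$. The Hamiltonian vector field has no $w$-component on these branches, so $D$ maps the value of $\delta w$ on the first section to its value on the second.

At $O$, the $(\psi,p_\theta)$-plane coincides with the $w$-plane, since both are the eigenspace of the imaginary eigenvalues. Comparing \eq{quad} with \eq{nf}, we find on the two branches
\be
k\,|\delta w|^2=\lim_{s\to\mp\infty}\left(\dot\psi^2+k^2\psi^2\right).
\ee
For $\psi={\rm Re}\,(e^{i\vartheta}f)$ these limits are $k^2$ and $k^2|e^{i\vartheta}\alpha_++e^{-i\vartheta}\bar\alpha_-|^2$. The average of the second limit over $\vartheta$ is $k^2(1+2|\alpha_-|^2)$. Hence $D$ does not preserve lengths if $\alpha_-\ne0$.

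In that case $D$ maps the unit circle to an ellipse with one semi-axis greater than 1 and the other smaller than 1. This ellipse crosses the unit circle transversally at four points. The unstable manifold meets the first section, and the stable manifold meets the second, in the circle $|w|=\sqrt{2I_E}$. After rescaling $w$ by this radius, the map \eq{map} converges to $D$ in $C^1$ on bounded sets as $E\to E_0$. The two manifolds therefore intersect transversally for all small $E-E_0>0$.

By the Smale--Birkhoff theorem,\cite{Moser73,KH} every neighborhood of the union of a hyperbolic periodic orbit and a transverse homoclinic orbit contains a horseshoe. As $E\to E_0$, this union approaches $\Gamma\cup O$.

Thus, \emph{if $\Gamma$ is reflecting, any given neighborhood of $\Gamma\cup O$ contains a horseshoe on every level $h=E$ with $E-E_0>0$ sufficiently small}. Together with Section~5.2 this proves (II).

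For an uncharged Schwarzschild black hole the polar stability required in (II) is automatic. The circular orbits are the critical points of $(1-2/r)[1+(L/r-\beta r)^2]$. The first factor increases with $r$, so the second must decrease at $r_0$. This gives $k^2=L^2-\beta^2r_0^4>0$.

\subsection{Absence of a fourth integral}

By Sections~5.3 and 6.1, for all $a$ and $b$ there is a level $(E,L)$ that contains a hyperbolic periodic orbit with a transverse homoclinic orbit. Both persist under small changes of $E$ and $L$. Horseshoes therefore exist for an open set of $(E,L)$.

The remaining step is standard.\cite{Moser73} Let $F$ be a real-analytic conserved function. On one of these levels, $F$ takes a single value $F_0$ on the periodic orbit and on its unstable manifold. Consider an analytic Poincar\'e section of the periodic orbit. By the inclination lemma,\cite{KH} infinitely many distinct arcs of the unstable curve accumulate in $C^1$ on the local unstable curve. On any short analytic segment transverse to the latter, the zeros of $F-F_0$ have an accumulation point. Hence $F=F_0$ on these segments, and by analyticity in a neighborhood of the periodic orbit within the level.

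Near a point of the periodic orbit we can use $h$ and $L$ as two of the local coordinates. In a small coordinate box, $F$ is then constant on each slice of fixed $h$ and $L$. So $dF\wedge dh\wedge dL$ vanishes on an open set. It is analytic and the phase space is connected, so it vanishes everywhere.

This proves (I). Recalling \eq{carter}, we conclude that \emph{for every $0\le a\le M$ and every $Q$, a real-analytic fourth integral exists if and only if $qB=0$}. In particular, for $qB\ne0$ no fourth integral is a polynomial of any degree in the momenta with analytic coefficients.

\subsection{Chaos in the throat}

The orbits of Section~4.3 satisfy \eq{sign}, because $b\beta\ge0$. Their homoclinic orbits are therefore reflecting. We apply Section~6.1 to a small neighborhood of the loop \eq{range} and restore $M$.

Thus, \emph{for fixed $\beta\ne0$ and $b$ obeying \eq{cond}, and for all $a<M$ sufficiently close to $M$, there are horseshoes all of whose orbits stay in the region}
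\be\n{throat}
\frac{\rho_0}{2}\left(1-\frac{a^2}{M^2}\right)^{1/3}<\frac rM-1<3\rho_0\left(1-\frac{a^2}{M^2}\right)^{1/3} .
\ee
This proves (III). The constant $\rho_0$ is given by \eq{rho0}. For an uncharged black hole $\rho_0=1$, whatever the strength of the magnetic field.

In the coordinates \eq{scale}, the region \eq{throat} is the fixed interval $\rho_0/2<\rho<3\rho_0$. As $\lambda\to0$, the throat energy $(E-L/2)/\lambda$ of the loop tends to zero, and $L\to{\cal L}=2E_*$. The equation $\chi(E_*)=0$ and the positivity of the leading term in \eq{kthroat} become
\be
3{\cal L}^2+8b{\cal L}-16b^2-4=0\hhh 3{\cal L}^2-8b{\cal L}-16b^2+4>0\, .
\ee
These are the conditions found in Ref.~\refcite{AFS} for a vanishing radial effective potential and for polar stability. The loops that carry the horseshoes thus collapse onto the marginally stable circular orbits of the integrable throat.

\section{Integrals at Fixed Energy and Angular Momentum}

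The preceding results leave open the existence of an integral on a single level $(E,L)$ that contains none of the horseshoes found above. We now exclude meromorphic integrals of this kind.

Assume that the six zeros of $R$ are simple. This holds for all $(E,L)$ outside an algebraic curve, because the discriminant of $R$ is a non-zero polynomial in $E$ and $L$. To see that it is non-zero, fix a large $\ell=J/E$ and let $E\to\infty$. Four zeros of $R$ then tend to the four distinct zeros of \eq{Rinf}, and the other two behave as $\pm E/\beta$.

The complexified equatorial orbit is the smooth connected curve
\be
\Gamma_{c}=\left\{\theta=\pi/2,\ p_\theta=0,\ \Delta^2p_r^2=R(r),\ \Delta\ne0\right\}
\ee
in the complex level $\cH=0$. It contains no equilibria. It is a double cover of the $r$-plane with the zeros of $\Delta$ removed, branched at the zeros of $R$.

Let ${\cal G}$ be the monodromy group of \eq{alg}, and let $U\in{\cal G}$ correspond to a large circle in the $r$-plane. By \eq{inf}, $U$ is unipotent, $U\ne1$, and its only eigendirection is that of $\psi_1$.

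This direction is not preserved by all of ${\cal G}$. Suppose it were. The exponents of \eq{alg} at each zero of $R$ are $0$ and $1/2$. An eigenvector of the local monodromy is thus either analytic, or a square root times an analytic function. So $\psi_1^2$ would be an entire function of $r$. It tends to zero at infinity, and would vanish identically by Liouville's theorem, which is impossible.

Hence there is $g\in{\cal G}$ such that the unipotent maps $U$ and $gUg^{-1}$ have different eigendirections. The corresponding loops have total winding number six around the zeros of $R$. This number is even, so both lift to closed loops in $\Gamma_c$.

We now follow Ziglin.\cite{Ziglin} Let $F$ be a non-constant meromorphic integral in a connected neighborhood of $\Gamma_c$ within the level. On a disc transverse to $\Gamma_c$, with coordinates $(\psi,p_\theta)$, it is a non-constant ratio of two holomorphic functions. The ratio of their lowest homogeneous terms is a rational function $\hat F$. If $\hat F$ is constant, we subtract this constant from $F$, and the new $\hat F$ has positive degree. So we may assume that $\hat F$ is not constant.

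Transport along a closed loop in $\Gamma_c$ defines a local map of the disc that preserves $F$. The linear part of this map is the monodromy of \eq{alg}, and it preserves $\hat F$. A rational function invariant under a non-trivial unipotent map is invariant under all its powers, and is therefore constant along the eigendirection. Applying this to $U$ and to $gUg^{-1}$, we find that $\hat F$ is constant. This is a contradiction.

Thus, \emph{whenever $qB\ne0$ and $R$ has simple zeros, every meromorphic integral in a connected neighborhood of $\Gamma_c$ in the level $(E,L)$ is constant}. This proves (IV).

\section{Conclusion}

\noindent We have shown that the motion of a charged particle near a weakly charged and magnetized Kerr black hole has an analytic fourth integral exactly when $qB=0$. For any other value of the magnetic coupling there are bound chaotic orbits. This holds for all charges and all spins, including $a=M$. The expulsion of the magnetic field makes the limiting throat integrable, but it does not make a nearly extreme throat integrable. For $QB\ge0$ and $qQ<mM$, horseshoes occupy a fixed interval of the throat radius at every sufficiently small deviation from extremality.

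\noindent Our argument establishes the existence of chaos, but it does not estimate the phase space volume of the chaotic layers. It also does not decide whether horseshoes confined to the throat exist for $QB<0$, or for $a=M$ exactly. It would be of interest to extract from the recursion \eq{rec} the rate at which the reflection coefficient of the throat orbits vanishes as $a\to M$.

\begin{thebibliography}{99}

\bibitem{Wald} R. M. Wald, {\it Phys. Rev. D} {\bf 10} (1974) 1680.

\bibitem{Carter} B. Carter, {\it Phys. Rev.} {\bf 174} (1968) 1559.

\bibitem{AFS} A. M. Al Zahrani, V. P. Frolov and A. A. Shoom, Particle dynamics in weakly charged extreme Kerr throat, {\it Int. J. Mod. Phys. D} {\bf 20} (2011) 649, arXiv:1010.1570.

\bibitem{BH} J. M. Bardeen and G. T. Horowitz, {\it Phys. Rev. D} {\bf 60} (1999) 104030.

\bibitem{Gal} A. Galajinsky, Particle dynamics near extreme Kerr throat and supersymmetry, arXiv:1009.2341.

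\bibitem{Ras} J. Rasmussen, On hidden symmetries of extremal Kerr-NUT-AdS-dS black holes, arXiv:1009.4388.

\bibitem{KL} D. Kapec and A. Lupsasca, {\it Class. Quantum Grav.} {\bf 37} (2020) 015006.

\bibitem{CD} G. Comp\`ere and A. Druart, {\it Phys. Rev. D} {\bf 101} (2020) 084042.

\bibitem{BiHe} J. Bi\v{c}\'ak and F. Hejda, {\it Phys. Rev. D} {\bf 92} (2015) 104006, arXiv:1510.01911.

\bibitem{Hou} Y. Hou, Z. Zhang, M. Guo and B. Chen, Electromagnetic effects on charged particles in NHEK, arXiv:2301.08467.

\bibitem{NI} Y. Nakamura and T. Ishizuka, {\it Astrophys. Space Sci.} {\bf 210} (1993) 105.

\bibitem{Kop} O. Kop\'a\v{c}ek, V. Karas, J. Kov\'a\v{r} and Z. Stuchl\'{\i}k, {\it Astrophys. J.} {\bf 722} (2010) 1240.

\bibitem{AFS2} A. M. Al Zahrani, V. P. Frolov and A. A. Shoom, {\it Phys. Rev. D} {\bf 87} (2013) 084043.

\bibitem{Panis} R. P\'anis, M. Kolo\v{s} and Z. Stuchl\'{\i}k, {\it Eur. Phys. J. C} {\bf 79} (2019) 479, arXiv:1905.01186.

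\bibitem{Cao} W. Cao, Y. Wang and H. Zhang, Turning-point count discrepancy as a diagnostic of relativistic orbital chaos, arXiv:2609.28914.

\bibitem{IKI} T. Igata, T. Koike and H. Ishihara, {\it Phys. Rev. D} {\bf 83} (2011) 065027, arXiv:1005.1815.

\bibitem{SC} M. Santoprete and G. Cicogna, {\it Gen. Rel. Grav.} {\bf 34} (2002) 1107, arXiv:nlin/0110046.

\bibitem{Lerman} L. M. Lerman, {\it Selecta Math. Sov.} {\bf 10} (1991) 297.

\bibitem{MHO} A. Mielke, P. Holmes and O. O'Reilly, {\it J. Dyn. Diff. Eq.} {\bf 4} (1992) 95.

\bibitem{GR} C. Grotta Ragazzo, {\it Commun. Math. Phys.} {\bf 166} (1994) 255.

\bibitem{Suris} Yu. B. Suris, {\it Nonlinearity} {\bf 7} (1994) 1225.

\bibitem{Ziglin} S. L. Ziglin, {\it Funct. Anal. Appl.} {\bf 16} (1982) 181.

\bibitem{BPT} J. M. Bardeen, W. H. Press and S. A. Teukolsky, {\it Astrophys. J.} {\bf 178} (1972) 347.

\bibitem{Mino} Y. Mino, {\it Phys. Rev. D} {\bf 67} (2003) 084027.

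\bibitem{Titch} E. C. Titchmarsh, {\it The Theory of Functions}, 2nd edn. (Oxford University Press, 1939), Sec.~7.21.

\bibitem{Moser58} J. Moser, {\it Commun. Pure Appl. Math.} {\bf 11} (1958) 257.

\bibitem{Russ} H. R\"ussmann, {\it Math. Ann.} {\bf 154} (1964) 285.

\bibitem{Moser73} J. Moser, {\it Stable and Random Motions in Dynamical Systems} (Princeton University Press, 1973), Chap.~III.

\bibitem{KH} A. Katok and B. Hasselblatt, {\it Introduction to the Modern Theory of Dynamical Systems} (Cambridge University Press, 1995), Chap.~6.

\end{thebibliography}

\end{document}
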